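\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\langle X\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\title[An elementary proof of the tracial Nullstellensatz]{An elementary proof of the tracial Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the tracial Nullstellensatz of Klep and \v Spenko: if every tuple of matrices annihilating the traces of free polynomials $f_1,\dots,f_r$ also annihilates the trace of $f$, then the span of the $f_i$ and the commutators contains $1$ or $f$. The proof uses only linear algebra and works over every field of characteristic $0$.
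\end{abstract}

\maketitle

\section{Introduction}

Hilbert's Nullstellensatz turns an inclusion between zero sets of polynomials into an algebraic identity. For free noncommutative polynomials evaluated at matrices there are several theorems of this kind, depending on what is meant by a zero. Amitsur \cite{Ami} treated zeros in matrices of a fixed size, and Bergman (see \cite{HM}) treated directional zeros in matrices of all sizes. A recent account of the subject is the survey \cite{Vol}.

\smallskip

Here we are concerned with zeros of the \emph{trace}. A free polynomial whose trace vanishes on all matrices is a sum of commutators \cite{KSch,BK09}; see \cite{KV} for an extension to rational functions. Following a special case in \cite{BK11}, Klep and \v Spenko \cite[Theorem 3.1]{KS} determined when the vanishing of $\tr f_1,\dots,\tr f_r$ forces that of $\tr f$. Their proof, which is the one outlined in \cite[Section 5]{Vol} and the only one known to us, combines the effective Nullstellensatz of Koll\'ar and Jelonek \cite{Kol,Jel}, the Reynolds operator, and the first and second fundamental theorems on matrix invariants \cite{Pro}.

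We prove their theorem without any of these tools, and without quoting any other result. As in the proof of Bergman's Nullstellensatz, the plan is to choose a separating linear functional $L$ and to realize it by matrices. Our matrices are direct sums of weighted cycles, with weights chosen one degree at a time. This construction is not new. It is a form of the staircase argument from the theory of polynomial identities \cite{Row}, and Klep and \v Spenko themselves use it, after their Nullstellensatz, in the alternative proof of \cite[Proposition 4.1]{KS}. There it represents $L$ as a \emph{linear combination} of traces, which does not produce a common zero of the $\tr f_i$. The obstacle is the constant term: the trace of $1$ is the size of the matrices and cannot be assigned freely. The observation added here is that the size $n$ of the direct sum does not depend on the weights. One can therefore normalize $L(1)=1$, fix $n$ first, and then realize $nL$ by a \emph{single} tuple. The Nullstellensatz follows at once.

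Weighted cycles are described in Section \ref{sec:prelim}. Section \ref{sec:main} contains the theorem and its proof, followed by a bound on matrix sizes that is linear in the degrees. Section \ref{sec:mp} records a consequence for the tracial moment problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $\F$ is a field of characteristic $0$ and $\F\X$ is the free algebra on $x_1,\dots,x_g$, where $g\ge1$. We write $\F\X_d$ for the polynomials of degree at most $d$, and $|w|$ for the length of a word $w$. For words $u,v$ we call $vu$ a \emph{rotation} of $uv$; this is an equivalence relation. The sums of commutators $pq-qp$ form a subspace $[\F\X,\F\X]$, and two polynomials are \emph{cyclically equivalent} if they agree modulo this subspace.

A linear functional on $\F\X_d$ is \emph{tracial} if it takes equal values on words that are rotations of each other. An example is $p\mapsto\tr p(A)$ for $A\in M_n(\F)^g$. Direct sums of tuples are formed componentwise, so that
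\[
\tr p(A\oplus B)=\tr p(A)+\tr p(B).
\]

\subsection{Weighted cycles}
The next lemma isolates the building block used in \cite[Section 4]{KS}.

\begin{lemma}\label{lem:cycle}
Let $w$ be a word of length $m\ge1$ and let $c\in\F$. There is $B\in M_m(\F)^g$ such that $\tr w(B)=c$, and $\tr v(B)=0$ for every word $v$ with $1\le|v|\le m$ that is not a rotation of $w$.
\end{lemma}

\begin{proof}
Write $w=x_{i_1}\cdots x_{i_m}$. In the directed cycle $1\to2\to\cdots\to m\to1$, label the edge leaving $k$ by $x_{i_k}$. Give the edge $m\to1$ a weight $t\in\F$ and all other edges the weight $1$. Let $B_i$ be the weighted adjacency matrix of the edges labelled $x_i$, and let $B=(B_1,\dots,B_g)$.

By the rule for multiplying matrices, $\tr v(B)$ is the sum, over all closed walks whose labels spell $v$, of the product of the weights along the walk. The only closed walks of length between $1$ and $m$ are the $m$ walks that go once around the cycle, one from each vertex. Each has weight $t$ and spells a rotation of $w$. This gives the asserted vanishing. It also gives $\tr w(B)=\kappa t$, where $\kappa\ge1$ is the number of these walks that spell $w$ itself. Take $t=c/\kappa$.
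\end{proof}

\section{Main Result}\label{sec:main}

We can now state the theorem, which is due to Klep and \v Spenko for algebraically closed $\F$. The proof is in Subsection \ref{subsec:pf}.

\begin{theorem}[Tracial Nullstellensatz]\label{thm:main}
For $f_1,\dots,f_r,f\in\F\X$ the following are equivalent.
\begin{enumerate}
\item[(i)] For all $n\ge1$ and $A\in M_n(\F)^g$,
\begin{equation}\label{eq:imp}
\tr f_1(A)=\dots=\tr f_r(A)=0\quad\implies\quad\tr f(A)=0.
\end{equation}
\item[(ii)] Some linear combination of $f_1,\dots,f_r$ is cyclically equivalent to $f$ or to a nonzero scalar.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $r=0$ is allowed. Thus the description of polynomials with identically vanishing trace, which is used in \cite{KS}, is obtained here as a special case.
\end{remark}

\begin{example}
The assumption on the characteristic cannot be dropped. In characteristic $\ell>0$ we have $\tr(A_1^\ell)=(\tr A_1)^\ell$, so $f_1=x_1$ and $f=x_1^\ell$ satisfy (i). They do not satisfy (ii), as one sees by letting the variables commute.
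\end{example}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:pf}

We first show that a tracial functional with $L(1)=1$ is the normalized trace at a tuple of matrices.

\begin{lemma}\label{lem:real}
Let $d\ge1$ and let $L$ be a tracial functional on $\F\X_d$ with $L(1)=1$. There are $n\ge1$ and $A\in M_n(\F)^g$ such that
\begin{equation}\label{eq:real}
\tr p(A)=nL(p)\qquad\text{for all }p\in\F\X_d.
\end{equation}
\end{lemma}

\begin{proof}
List the nonempty words of length at most $d$, one from each rotation class, as $w_1,\dots,w_s$ with $|w_1|\le\dots\le|w_s|$. Put
\[
n=|w_1|+\dots+|w_s|.
\]
For $j=1,\dots,s$ in turn, Lemma \ref{lem:cycle} provides a tuple $B^{(j)}$ of size $|w_j|$ with
\begin{equation}\label{eq:rec}
\begin{split}
\tr w_j(B^{(j)})&=nL(w_j)-\sum_{k<j}\tr w_j(B^{(k)}),\\
\tr w_i(B^{(j)})&=0\qquad\text{for all }i<j.
\end{split}
\end{equation}
The tuple $A=B^{(1)}\oplus\dots\oplus B^{(s)}$ has size $n$, so \eqref{eq:real} holds for $p=1$. It holds for $p=w_j$ because, by \eqref{eq:rec}, the first $j$ blocks contribute $nL(w_j)$ and the later ones contribute $0$. Both sides of \eqref{eq:real} are tracial functionals, so they agree on $\F\X_d$.
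\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $U=\Span\{f_1,\dots,f_r\}+[\F\X,\F\X]$. Condition (ii) says that $f\in U$ or $1\in U$.

If $\tr f_i(A)=0$ for all $i$, then $\tr p(A)=0$ for all $p\in U$. So (i) holds if $f\in U$, and it holds vacuously if $1\in U$, since $\tr I_n=n\ne0$.

Conversely, suppose that $1$ and $f$ are both nonzero in $\F\X/U$. Then there is a linear functional $L$ on $\F\X$ with
\begin{equation}\label{eq:sep}
L(U)=0,\qquad L(1)=1,\qquad L(f)\ne0.
\end{equation}
Indeed, if $1$ and $f$ are linearly independent modulo $U$, we may send both to $1$; if they are proportional, the first two conditions imply the third. Choose $d\ge1$ with $f_1,\dots,f_r,f\in\F\X_d$. As $L$ vanishes on commutators, its restriction to $\F\X_d$ is tracial. Lemma \ref{lem:real} gives $A$ with $\tr f_i(A)=nL(f_i)=0$ for all $i$ and $\tr f(A)=nL(f)\ne0$. Hence (i) fails.
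\end{proof}

This completes the proof. The rest of the note concerns by-products.

\subsection{Bounds on the size of matrices}

The size at which \eqref{eq:imp} is tested in \cite[Subsection 3.2]{KS} involves the product of the degrees of $f_1,\dots,f_r,f$. Using one cycle per polynomial, instead of one per word, shows that their sum suffices.

\begin{proposition}
Let $f_1,\dots,f_r,f\in\F\X$ be nonzero, and let $N$ be a positive integer with $N\ge\deg f_1+\dots+\deg f_r+\deg f$. If \eqref{eq:imp} holds on $M_N(\F)^g$, then it holds for matrices of all sizes.
\end{proposition}

\begin{proof}
Suppose \eqref{eq:imp} fails for some size. Then $1,f\notin U$, so there is $L$ as in \eqref{eq:sep}. It is enough to find $A\in M_N(\F)^g$ satisfying
\begin{equation}\label{eq:N}
\tr p(A)=NL(p)
\end{equation}
for $p=f_1,\dots,f_r,f$. This equation is linear in $p$, and it is automatic for constants and commutators.

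Let $w_1,w_2,\dots$ represent the rotation classes of nonempty words, in order of nondecreasing length. Working modulo constants and commutators, write our polynomials as linear combinations of the $w_k$. Whenever two of them have the same leading word (the one of largest index), cancel it in one by subtracting a multiple of the other, and discard any zero polynomials. This process terminates, preserves the span and raises no degree. After scaling and reordering, it leaves polynomials
\[
q_j\in w_{k_j}+\Span\{w_k\mid 1\le k<k_j\},\qquad 1\le j\le s,
\]
with $k_1<\dots<k_s$ and $\sum_j|w_{k_j}|\le N$. It remains to satisfy \eqref{eq:N} for the $q_j$.

Lemma \ref{lem:cycle}, applied to $w_{k_j}$, gives a tuple of size $|w_{k_j}|$ at which $\tr q_j$ has any prescribed value and $\tr q_i$ vanishes for $i<j$. So we can choose blocks $B^{(j)}$ as in \eqref{eq:rec}, with the $q_j$ in place of the $w_j$ and $N$ in place of $n$. Let $A$ be their direct sum, padded with a zero block to size $N$. The $q_j$ have no constant term, so padding does not change their traces, and \eqref{eq:N} follows.
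\end{proof}

\subsection{Passing between a field and its extensions}

For a real closed field and its algebraic closure, the following is contained in \cite[Proposition 3.5]{KS}.

\begin{corollary}
Let $f_1,\dots,f_r,f\in\F\X$ and let $\K$ be a field containing $\F$. Then \eqref{eq:imp} holds for all matrix tuples over $\F$ if and only if it holds for all matrix tuples over $\K$.
\end{corollary}

\begin{proof}
If it holds over $\F$, then Theorem \ref{thm:main} gives (ii) over $\F$, hence (ii) over $\K$, hence (i) over $\K$. The converse is clear.
\end{proof}

\section{A tracial moment problem}\label{sec:mp}

In \cite[Corollary 4.2]{KS} the Nullstellensatz is dualized to show that a real or complex tracial functional with $L(1)=1$ and $L(f_i)=0$ is a linear combination of traces taken at common zeros of the $\tr f_i$. Lemma \ref{lem:real} shows directly that one common zero is enough.

\begin{corollary}
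Let $d\ge1$ and $f_1,\dots,f_r\in\F\X_d$. A linear functional $L$ on $\F\X_d$ is tracial and satisfies $L(1)=1$ and $L(f_1)=\dots=L(f_r)=0$ if and only if there is $A\in M_n(\F)^g$, for some $n\ge1$, such that
\[
\tr f_1(A)=\dots=\tr f_r(A)=0,\qquad L(p)=\tfrac1n\tr p(A)\quad(p\in\F\X_d).
\]
\end{corollary}

\begin{proof}
Any such $A$ defines a functional with the stated properties. Conversely, the tuple given by Lemma \ref{lem:real} represents $L$, and $\tr f_i(A)=nL(f_i)=0$.
\end{proof}

\begin{example}
Let $g=1$, $d=2$, $L(x_1)=a$ and $L(x_1^2)=b$. The proof of Lemma \ref{lem:real} takes $n=1+2=3$ and produces
\[
A=\begin{pmatrix}3a&0&0\\0&0&1\\0&t&0\end{pmatrix},\qquad t=\frac{3b-9a^2}{2},
\]
for which $\tr A=3a$ and $\tr A^2=3b$. No positivity condition on $L$ appears, in contrast with the moment problem for real symmetric matrices studied in \cite{BuK}.
\end{example}

\end{document}
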